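\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Sharp bounds for distinct degrees and homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n$-vertex graph $G$, write $\hom(G)$ for the order of its largest clique or
independent set, and $f(G)$ for the largest number of distinct degrees in one of its
induced subgraphs. Long and Ploscaru determined the least value of $f(G)$ subject to
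$\hom(G)\le h$ up to a factor of $n^{o(1)}$. We determine it up to an absolute constant.
If $\hom(G)\le h\le n^{1/2}$ then
\[
 f(G)=\Omega\bigg(\sqrt[3]{\frac{n^2}{h}\cdot\log\frac{en}{h^2}}\bigg),
\]
while if $\hom(G)\le h$ and $h\ge n^{1/2}$ then $f(G)=\Omega(n/h)$. The second bound proves
a conjecture of Narayanan and Tomon. We give matching constructions for all
$2\log_2n\le h\le n$, and show that the least value is $(1+o(1))n/h$ whenever
$n^{1/2}\ll h\ll n$.
\end{abstract}

\section{Introduction}

A set of vertices in a graph $G$ is \emph{homogeneous} if it is a clique or an independent
set, and we write
\[
 \hom(G):=\max\{|U|: U\subset V(G)\text{ is homogeneous}\}.
\]
Erd\H{o}s and Szekeres \cite{ES} proved that $\hom(G)\ge\frac12\log_2n$ for every $n$-vertex
graph, and Erd\H{o}s \cite{E47} used random graphs to show that $\hom(G)\le2\log_2n$ is
possible for every $n\ge2$. Graphs with $\hom(G)=O(\log n)$ are called \emph{Ramsey graphs}.
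A long line of work, from \cite{ESz} to \cite{KSSS}, shows that they share many properties
of random graphs.

One such property concerns the parameter
\[
 f(G):=\max\{k: \text{some induced subgraph of $G$ has $k$ distinct degrees}\}.
\]
Bukh and Sudakov \cite{BS} proved that Ramsey graphs have $f(G)=\Omega(n^{1/2})$, as
conjectured by Erd\H{o}s, Faudree and S\'os \cite{E92}. They also showed that
$f(G(n,1/2))=O(n^{2/3})$ with high probability (whp). Jenssen, Keevash, Long and Yepremyan
\cite{JKLY} later obtained the optimal bound $f(G)=\Omega(n^{2/3})$ for all Ramsey graphs.

For general graphs, Narayanan and Tomon \cite{NT} proved that
$f(G)=\Omega\big((n/\hom(G))^{1/2}\big)$. They conjectured that $f(G)=\Omega(n/\hom(G))$
once $\hom(G)>n^{1/2}$, a bound attained by Tur\'an graphs. This was verified for
$\hom(G)=\Omega(n^{9/10})$ in \cite{JKLY}. The best general bounds that we know of are due
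to Long and Ploscaru.

\begin{thm}[\cite{LP1,LP2}]\label{thm:LP}
There is an absolute constant $C$ such that every $n$-vertex graph $G$ with $\hom(G)=h$
satisfies
\[
 f(G)=\Omega\bigg(\frac{n/h}{\log^{7/2}(2n/h)}\bigg)\ \text{ if } h\ge n^{1/2},
 \qquad
 f(G)\ge\sqrt[3]{\frac{n^2}{h}}\cdot e^{-C(\log n)^{2/3}}\ \text{ if } h\le n^{1/2}.
\]
\end{thm}

Even with the error term deleted, the second bound would not match the known examples. For
$n^{-1/2}\le p\le1/2$, the random graph $G(n,p)$ whp has homogeneous number
$h=\Theta(p^{-1}\log n)$, and by \cite{LP1} it satisfies
\begin{equation}\label{eq:random}
 f(G(n,p))=\Theta\big((n^2p)^{1/3}\big)=\Theta\big((n^2h^{-1}\log n)^{1/3}\big).
\end{equation}
On the other hand, a Tur\'an graph with $h=n^{1/2}$ leaves no room for an extra logarithm.
The correct answer interpolates between these examples. Define
\[
 \Phi(n,h):=\begin{cases}
 \sqrt[3]{\dfrac{n^2}{h}\cdot\log\dfrac{en}{h^2}}&\text{if }h\le n^{1/2},\\[3mm]
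 n/h&\text{if }h\ge n^{1/2}.
 \end{cases}
\]
This function is continuous and decreasing in $h$. Our main theorem is the following.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ for which the following statements hold.
\begin{itemize}
\item[(i)] Every $n$-vertex graph $G$ with $\hom(G)\le h$ satisfies $f(G)\ge c\,\Phi(n,h)$.
\item[(ii)] For all integers $n\ge2$ and $2\log_2n\le h\le n$ there is an $n$-vertex graph
$G$ with $\hom(G)\le h$ and $f(G)\le C\,\Phi(n,h)$.
\end{itemize}
\end{thm}

Thus the loss of $e^{C(\log n)^{2/3}}$ in the main theorem of \cite{LP2} is replaced by a
gain of order $\log^{1/3}(en/h^2)$, and this gain is best possible. Comparison with
\eqref{eq:random} shows that random graphs are extremal up to a constant for
$h\le n^{1/2-\eps}$ with $\eps>0$ fixed, but not for $h=n^{1/2-o(1)}$. We record two
immediate consequences. The first contains the Narayanan--Tomon conjecture.

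\begin{cor}
Every $n$-vertex graph $G$ satisfies
\[
 \max\Big(f(G)\hom(G),\ \sqrt{f(G)^3\hom(G)}\Big)=\Omega(n).
\]
In particular $\max(f(G),\hom(G))=\Omega(n^{1/2})$.
\end{cor}

The second is the theorem of \cite{JKLY} on Ramsey graphs, now with the optimal dependence
on the Ramsey constant.

\begin{cor}
If $G$ has $n$ vertices and $\hom(G)\le K\log n\le n^{1/3}$, then
$f(G)=\Omega(K^{-1/3}n^{2/3})$.
\end{cor}

Above the threshold $n^{1/2}$ we can also determine the leading constant.

\begin{thm}\label{thm:asymp}
For every $\eps>0$ there is $C>0$ such that, if $h\ge Cn^{1/2}$, then every $n$-vertex graph
$G$ with $\hom(G)\le h$ satisfies $f(G)\ge(1-\eps)n/h$.
\end{thm}

Tur\'an graphs are therefore asymptotically extremal for $n^{1/2}\ll h\ll n$. By Theorem
\ref{thm:main}(ii), the order $n^{1/2}$ in the hypothesis cannot be lowered. We leave open
whether the exact bound $f(G)\ge n/h$, proved in \cite{JKLY} for $h\ge Cn^{9/10}$, holds for
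all $h\ge Cn^{1/2}$.

\medskip\noindent\textbf{Proof overview.}
As in \cite{JKLY,LP1,LP2}, we take a random induced subgraph whose vertex probabilities are
themselves random, and bound the chance that two vertices receive the same degree. The
difficulty, called \emph{pressure} in \cite{LP2}, is that one vertex may be needed to
separate many different pairs, while its probability has to stay in $[0,1]$.

We deal with this using $\ell_1$ Lewis weights, a tool from Banach space geometry. Sample a
set $U$ of about $k$ vertices. The Lewis weights of the span of their neighbourhood vectors
give a distribution which separates all pairs in $U$ at once. These weights sum to at most
$|U|$, and no weight decreases when a vertex is added to $U$, so a given pair has little
influence on them. It follows that, after half of the graph is discarded, two vertices of $U$
whose neighbourhoods differ in $r$ places receive the same degree with probability
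$O\big(1/r+\sqrt{k/(nr)}\big)$. This holds at all scales $r$ simultaneously, so no induction
is needed. An inequality of Narayanan and Tomon then gives Theorem \ref{thm:main}(i) apart
from the logarithm.

To gain the logarithm we cover much of the graph by sets of small diameter in which all
degrees are far from both extremes. Shifting the probabilities on such a set $X$ separates
the vertices of $X$ from every vertex which is almost complete or almost empty to $X$. We
show that the remaining pairs contribute little.

\medskip\noindent\textbf{Structure of the paper.}
Section \ref{sec:tools} lists the known results that we use. Section \ref{sec:lewis} proves a
general lower bound for $f(G)$, Theorem \ref{thm:general}, and deduces the Narayanan--Tomon
conjecture. Section \ref{sec:mixed} gives the decomposition just described. Theorem
\ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:asymp} in Section
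\ref{sec:asymp}.

\medskip\noindent\textbf{Notation.}
We write $V=V(G)$ and $d^S(u)=|N(u)\cap S|$. The \emph{neighbourhood vector}
$\vc u\in\{0,1\}^V$ of a vertex $u$ is the indicator vector of $N(u)$, so that
$d^S(u)=\vc u\cdot\vc 1_S$. For $W\subset V$ let
\[
 \delta_W(u,v):=|(N(u)\triangle N(v))\cap W|,\qquad
 B_W(v,r):=\{u\in W:\delta_W(u,v)\le r\}.
\]
Note that $\delta_W$ satisfies the triangle inequality. For $w\in\R^V$ and $T\subset V$ we put
$w(T):=\sum_{s\in T}w_s$. Inequalities between vectors are meant coordinatewise. Logarithms
are natural unless a base is shown, and the constants implicit in our results and proofs are
absolute.

\section{Tools}\label{sec:tools}

\subsection{Graph theory tools}

\begin{thm}[Caro \cite{Caro}, Wei \cite{Wei}]\label{thm:CW}
Every graph $G$ has an independent set of size at least
$\sum_{v\in V}(1+d(v))^{-1}\ge|V|/(1+\Delta(G))$.
\end{thm}

Both parts of the next lemma are due to Narayanan and Tomon; see the proofs of Theorem 1.1
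and Proposition 2.1 in \cite{NT}. Their distance differs slightly from ours, so we repeat the
arguments.

\begin{lem}\label{lem:NT}
Let $G$ be a graph and let $v\in W\subset V$.
\begin{itemize}
\item[(i)] We have $\sum_{u\in W}(1+\delta_W(u,v))^{-1}\le2\hom(G)$. Consequently, every
$T\subset W$ satisfies $\sum_{u\in T}(1+\delta_W(u,v))^{-1/2}\le\sqrt{2\hom(G)|T|}$.
\item[(ii)] If $r\ge0$ and $B=B_W(v,r)$, then $\min(|B\cap N(v)|,|B\setminus N(v)|)\le2r$.
\end{itemize}
\end{lem}

\begin{proof}
In $G[W\setminus N(v)]$, and also in the complement of $G[W\cap N(v)]$, each vertex $u$ has
degree at most $\delta_W(u,v)$. Applying Theorem \ref{thm:CW} to these two graphs gives the
first bound in (i). The second follows by Cauchy--Schwarz.

For (ii), let $P=B\cap N(v)$ and $P'=B\setminus N(v)$, and take $a\in P$ and $b\in P'$. If $ab$
is an edge then $b\in N(a)\setminus N(v)$, and otherwise $a\in N(v)\setminus N(b)$. Hence
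$|P||P'|\le r|P|+r|P'|\le2r\max(|P|,|P'|)$.
\end{proof}

\subsection{Probabilistic tools}

We use the following form of the Erd\H{o}s--Littlewood--Offord inequality \cite{E45}; see
\cite{JKLY} or \cite[Theorem 2.3]{LP1}.

\begin{thm}\label{thm:ELO}
Let $X_1,\dots,X_r$ be independent Bernoulli variables with means in $[0.1,0.9]$, and let
$a_1,\dots,a_r$ be non-zero reals. Then $\bP(\sum_ia_iX_i=x)=O(r^{-1/2})$ for every $x\in\R$.
\end{thm}

The constructions require Bernstein's inequality (see \cite{BLM}).

\begin{thm}\label{thm:bern}
Let $X$ be a sum of independent random variables, each with mean zero and absolute value at
most $a$. Then for $t>0$,
\[
 \bP(|X|\ge t)\le2\exp\bigg(-\frac{t^2}{2\operatorname{Var}(X)+2at/3}\bigg).
\]
\end{thm}

\section{Distinct degrees through Lewis weights}\label{sec:lewis}

For a real random variable $X$ let
\[
 Q(X):=\sup_{c\in\R}\bP(|X-c|\le1).
\]
Conditioning on $Y$ shows that $Q(X+Y)\le Q(X)$ whenever $X$ and $Y$ are independent. Given a
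random vector $\vc p\in[0.1,0.9]^V$, we say that $S\subset V$ is \emph{sampled from} $\vc p$
if, conditional on $\vc p$, each $s\in V$ lies in $S$ independently with probability $p_s$.
The quantity $Q((\vc u-\vc v)\cdot\vc p)$ is the parameter $\operatorname{bad}(u,v)$ of
\cite{LP1,LP2}. Our first lemma shows that it controls the probability that $d^S(u)=d^S(v)$,
with no logarithmic loss.

\begin{lem}\label{lem:round}
If $S$ is sampled from $\vc p$ and $\vc z\in\{-1,0,1\}^V$, then
$\bP(\vc z\cdot\vc 1_S=0)=O(Q(\vc z\cdot\vc p))$.
\end{lem}

\begin{proof}
Let $\mu=\vc z\cdot\vc p$ and let $r$ be the size of the support of $\vc z$. If $r\le1$ then
$Q(\mu)=1$, so assume that $r\ge2$. Split the support into two parts of size at least $r/3$,
and write $\vc z\cdot\vc 1_S=Z_1+Z_2$ accordingly.

Condition on $\vc p$. Then $Z_1$ and $Z_2$ are independent and their means sum to $\mu$. If
$Z_1+Z_2=0$, then some $Z_i$ differs from its mean by at least $|\mu|/2$. For each $i$ this has
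probability at most $\min(1,r/\mu^2)$, by Chebyshev's inequality. Given $Z_i$, the event
$Z_{3-i}=-Z_i$ has probability $O(r^{-1/2})$ by Theorem \ref{thm:ELO}. Thus
\[
 \bP(\vc z\cdot\vc 1_S=0\mid\vc p)=O\big(r^{-1/2}\min(1,r/\mu^2)\big).
\]
Now average over $\vc p$, using that $\bP(j\le|\mu|<j+1)\le2Q(\mu)$ for every integer $j\ge0$
and that $1+\sum_{j\ge1}\min(1,r/j^2)=O(r^{1/2})$.
\end{proof}

\subsection{A distribution adapted to a subspace}

For a subspace $E\subset\R^V$, let $\supp E$ be the set of coordinates at which some vector of
$E$ is non-zero. The weights in the next lemma are the $\ell_1$ \emph{Lewis weights} of $E$
\cite{Lewis}. The contraction argument for their existence is due to Cohen and Peng \cite{CP}.
Part (iii) is an analogue of their monotonicity lemma \cite[Lemma 5.5]{CP}, which concerns
adding coordinates.

\begin{lem}\label{lem:lewis}
One can assign to each subspace $E\subset\R^V$ a vector $w^E\in\R^V$, positive on $\supp E$
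and zero elsewhere, with the following properties. Equip $E$ with the Euclidean norm given by
$\|\vc z\|_E^2:=\sum_{s\in\supp E}z_s^2/w_s^E$.
\begin{itemize}
\item[(i)] If $\vc e^1,\dots,\vc e^d$ is an orthonormal basis of $E$, then
$\sum_i(e^i_s)^2=(w^E_s)^2$ for all $s$.
\item[(ii)] $w^E(V)=\dim E$.
\item[(iii)] If $E'\subset E$ then $w^{E'}\le w^E$.
\end{itemize}
\end{lem}

\begin{proof}
The zero subspace receives the zero vector, so consider non-zero subspaces. For a positive
vector $w$ on $\supp E$, let $\|\vc z\|_w^2=\sum_{s\in\supp E}z_s^2/w_s$ and define a positive
vector $\Gamma(w)$ on $\supp E$ by
\[
 \Gamma(w)_s:=\max_{\vc 0\ne\vc z\in E}\frac{|z_s|}{\|\vc z\|_w}.
\]
If $w\le\lambda w'$ then $\|\vc z\|_{w'}\le\lambda^{1/2}\|\vc z\|_w$, and so
$\Gamma(w)\le\lambda^{1/2}\Gamma(w')$. Hence $\Gamma$ is a contraction for the complete metric
$\max_s|\log(w_s/w'_s)|$. Let $w^E$ be its fixed point.

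By Cauchy--Schwarz, the maximum of $z_s^2$ over unit vectors $\vc z\in E$ is $\sum_i(e_s^i)^2$,
which proves (i). Dividing (i) by $w_s^E$ and summing over $s\in\supp E$ proves (ii). For (iii),
let $\lambda$ be the maximum of $w_s^{E'}/w_s^E$ over $s\in\supp E'$. Then
$\|\vc z\|_E\le\lambda^{1/2}\|\vc z\|_{E'}$ for $\vc z\in E'$, so for each $s\in\supp E'$ we have
\[
 w_s^{E'}=\max_{\vc 0\ne\vc z\in E'}\frac{|z_s|}{\|\vc z\|_{E'}}
 \le\lambda^{1/2}\max_{\vc 0\ne\vc z\in E}\frac{|z_s|}{\|\vc z\|_E}=\lambda^{1/2}w_s^E.
\]
Therefore $\lambda\le\lambda^{1/2}$, that is, $\lambda\le1$.
\end{proof}

The following distribution takes the place of the blended distributions of
\cite{JKLY,LP1,LP2}. As in \cite{JKLY}, we analyse it by finding a single random coefficient
in which the relevant linear form is monotone.

\begin{lem}\label{lem:dist}
For every subspace $E\subset\R^V$ there is a distribution $\mathcal D_E$ on $[-1,1]^V$ such
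that, for every non-zero $\vc z\in E$ and every interval $I$,
\[
 \bP_{\vc x\sim\mathcal D_E}(\vc z\cdot\vc x\in I)\le\frac{3|I|}{\|\vc z\|_E}.
\]
\end{lem}

\begin{proof}
Write $w=w^E$. Let $\vc g=\sum_i\gamma_i\vc e^i$, where $\vc e^1,\dots,\vc e^d$ is an orthonormal
basis of $E$ and the $\gamma_i$ are independent standard Gaussians. Set
\[
 x_s:=\frac2\pi\arctan(g_s/w_s)\quad\text{for }s\in\supp E,
\]
and $x_s:=0$ otherwise. All sums over $s$ below run over $\supp E$.

The law of $\vc g$ does not depend on the basis, so given $\vc z$ we may assume that
$\vc e^1=\vc z/\|\vc z\|_E$. Put
\[
 a_s=\frac{e^1_s}{w_s},\qquad \xi_s=\sum_{i\ge2}\frac{\gamma_ie_s^i}{w_s},\qquad
 \lambda_s=\frac{(e_s^1)^2}{w_s},\qquad Y=\sum_s\lambda_s\xi_s^2.
\]
Then $\sum_s\lambda_s=1$. Lemma \ref{lem:lewis}(i) gives $|a_s|\le1$ and $\bE\xi_s^2\le1$, so
$\bE Y\le1$.

Condition on $\gamma_2,\dots,\gamma_d$. Then $\vc z\cdot\vc x=\Psi(\gamma_1)$, where
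$\Psi(t)=\frac2\pi\sum_sz_s\arctan(a_st+\xi_s)$. By the convexity of $y\mapsto1/y$,
\[
 \Psi'(t)=\frac{2\|\vc z\|_E}{\pi}\sum_s\frac{\lambda_s}{1+(a_st+\xi_s)^2}
 \ge\frac{2\|\vc z\|_E}{\pi}\cdot\frac1{1+2t^2+2Y}.
\]
In particular $\Psi$ is strictly increasing. The standard Gaussian density $\varphi$ satisfies
$\varphi(t)\le0.4$ and $t^2\varphi(t)\le0.3$. So the conditional density of $\Psi(\gamma_1)$ is
at most
\[
 \sup_t\frac{\varphi(t)}{\Psi'(t)}\le\frac{\pi(1+0.8Y)}{2\|\vc z\|_E}.
\]
The expectation of the right-hand side is at most $0.9\pi/\|\vc z\|_E<3/\|\vc z\|_E$.
\end{proof}

\subsection{A general lower bound}

We now apply Lemma \ref{lem:dist} to the span of a random collection of neighbourhood vectors.
The auxiliary vector $\vc y$ below is needed only for the logarithm in Theorem \ref{thm:main}.

\begin{thm}\label{thm:general}
There is an absolute constant $C_0\ge1$ with the following property. Let $G$ be an $n$-vertex
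graph, let $0<k\le n$ and let $0<\eta<1$. Then there is $W\subset V$ with $|W|\ge(1-\eta)n$ such
that, for every non-empty $A\subset W$ and every random vector $\vc y\in[-0.2,0.2]^V$,
\[
 \frac1{f(G)}\le C_0\bigg(\frac{n}{k|A|}+\frac1{|A|^2}\sum_{\{u,v\}\subset A}
 \min\Big(\rho(u,v),\,Q\big((\vc u-\vc v)\cdot\vc y\big)\Big)\bigg),
\]
where
\[
 \rho(u,v):=\frac1{1+\delta_W(u,v)}+\sqrt{\frac{k}{\eta n\,(1+\delta_W(u,v))}}.
\]
\end{thm}

\begin{proof}
For $U\subset V$ let $E(U)$ be the span of $\{\vc u:u\in U\}$, and write $w^U=w^{E(U)}$. Choose
$U$ by including each vertex independently with probability $k/n$, and let $\bar w=\bE w^U$. By
Lemma \ref{lem:lewis}(ii) we have $\bar w(V)\le\bE|U|=k$. Hence the deterministic set
\[
 W:=\{s\in V:\bar w_s\le k/(\eta n)\}
\]
has at least $(1-\eta)n$ elements.

Given $U$, choose $\vc x\sim\mathcal D_{E(U)}$. Take $\vc y$ independent of $(U,\vc x)$, and
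sample $S$ from
\[
 \vc p:=0.5\cdot\vc 1_V+0.2\,\vc x+\vc y\in[0.1,0.9]^V.
\]

\noindent\textbf{Claim.} For distinct vertices $u,v$ and $\vc z:=\vc u-\vc v$, we have
\[
 \bP\big(d^S(u)=d^S(v)\mid u,v\in U\big)=O\big(\min(\rho(u,v),Q(\vc z\cdot\vc y))\big).
\]

Throughout the proof of the claim we condition on the event $u,v\in U$. The vectors $\vc x$ and
$\vc y$ remain independent and the law of $\vc y$ is unchanged. By Lemma \ref{lem:round} it
therefore suffices to show that $Q(0.2\,\vc z\cdot\vc x)=O(\rho(u,v))$. Let
$T=(N(u)\triangle N(v))\cap W$ and $r=|T|$. We may assume that $r\ge1$, since otherwise
$\rho(u,v)\ge1$.

The set $U$ now has the law of $U'\cup\{u,v\}$, where $U'$ is an unconditioned copy of $U$. By
Lemma \ref{lem:lewis}(ii) and (iii), the vector $w^{U'\cup\{u,v\}}-w^{U'}$ is non-negative and
its coordinates sum to at most $2$. It follows that
\[
 \bE\big[w^U(T)\big]\le\bar w(T)+2\le\frac{rk}{\eta n}+2.
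\]
We have $\vc z\in E(U)$ and $|z_s|=1$ for $s\in T$, so Cauchy--Schwarz gives
\[
 r^2\le w^U(T)\sum_{s\in T}\frac1{w^U_s}\le w^U(T)\,\|\vc z\|_{E(U)}^2.
\]
Apply Lemma \ref{lem:dist} to intervals of length $10$ and average over $U$. By Jensen's
inequality,
\[
 Q(0.2\,\vc z\cdot\vc x)\le\frac{30}{r}\,\bE\sqrt{w^U(T)}
 \le\frac{30}r\sqrt{\frac{rk}{\eta n}+2}=O(\rho(u,v)).
\]
This proves the claim.

\medskip
Remove the conditioning. Let $M=|A\cap U\cap S|$, and let $N$ be the number of ordered pairs
$(u,v)\in(A\cap U)^2$, allowing $u=v$, for which $d^S(u)=d^S(v)$. The vertices of
$A\cap U\cap S$ have at most $f(G)$ distinct degrees in $G[S]$, so $M^2\le f(G)N$ by
Cauchy--Schwarz. Hence $1/f(G)\le\bE N/(\bE M)^2$. The theorem now follows from the claim,
because $\bE M\ge0.1k|A|/n$ and
\[
 \bE N=\frac{k|A|}n+\frac{2k^2}{n^2}\sum_{\{u,v\}\subset A}
 \bP\big(d^S(u)=d^S(v)\mid u,v\in U\big).\qedhere
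\]
\end{proof}

This already removes both error terms from Theorem \ref{thm:LP}.

\begin{cor}\label{cor:nolog}
If $G$ has $n$ vertices and $h=\hom(G)$, then $f(G)=\Omega\big(\min(n/h,(n^2/h)^{1/3})\big)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:general} with $k=(n^2/h)^{1/3}$, $\eta=1/2$, $A=W$ and $\vc y=\vc 0$. By
Lemma \ref{lem:NT}(i), each $v\in W$ satisfies $\sum_{u\in W}\rho(u,v)\le2h+2\sqrt{kh}$. Thus
\[
 \frac1{f(G)}=O\bigg(\frac1k+\frac hn+\frac{\sqrt{kh}}n\bigg)=O\bigg(\frac1k+\frac hn\bigg).
 \qedhere
\]
\end{proof}

\section{Mixed sets}\label{sec:mixed}

When $h$ is well below $n^{1/2}$, the main term in the last proof comes from the sum of
$(1+\delta_W(u,v))^{-1/2}$. This section prepares the ground for removing pairs from that sum.
Throughout, $G$ is an $n$-vertex graph with $\hom(G)\le h$, and $q\in(0,1/2]$ is a parameter.

\begin{dfn}
A non-empty set $X\subset V$ is \emph{mixed} if every $u\in X$ satisfies
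\[
 q|X|-1<d^X(u)<(1-q)|X|.
\]
A vertex $v\in V$ \emph{splits} $X$ if $q|X|/2\le d^X(v)\le(1-q/2)|X|$.
\end{dfn}

\subsection{Finding a mixed set}

Mixed sets are supplied by the greedy argument of Erd\H{o}s and Szekeres \cite{ES}, run with
biased thresholds.

\begin{lem}\label{lem:mixed}
Every non-empty $Y\subset V$ contains a mixed set of size at least $e^{-4qh}|Y|$.
\end{lem}

\begin{proof}
Start with $X=Y$. If some $u\in X$ has $d^X(u)\le q|X|-1$, replace $X$ by
$X\setminus(N(u)\cup\{u\})$. Failing this, if some $u\in X$ has $d^X(u)\ge(1-q)|X|$, replace $X$
by $X\cap N(u)$. Each step retains a proportion at least $1-q\ge e^{-2q}$ of $X$. The vertices
$u$ used in steps of the first kind form an independent set, and those used in steps of the
second kind form a clique. So the process reaches a mixed set within $2h$ steps.
\end{proof}

\subsection{Partial decomposition into mixed sets}

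We extract mixed sets one at a time, always from a ball whose radius is as small as possible.
Lemma \ref{lem:NT}(ii) then prevents a vertex from splitting many of the sets near it.

\begin{lem}\label{lem:decomp}
Let $W\subset V$ and let $m$ be a positive integer. There are disjoint mixed sets
$X_1,\dots,X_t\subset W$ with the following properties.
\begin{itemize}
\item[(i)] $|X_i|\ge e^{-4qh}m$ for all $i$, and $|W\setminus\bigcup_iX_i|\le m-1$.
\item[(ii)] Let $\cP$ be the set of ordered pairs $(u,v)$ such that $u\in X_i$ and $v\in X_j$
for some $i\le j$, and $v$ splits $X_i$. Then
\[
 \sum_{(u,v)\in\cP}\frac1{\sqrt{1+\delta_W(u,v)}}\le n\Big(\sqrt{2hm}+7\sqrt{n/q}\Big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $R_1=W$. As long as $|R_i|\ge m$, let $r_i\ge0$ be the least integer for which some
$c_i\in R_i$ satisfies $|B_W(c_i,r_i)\cap R_i|\ge m$. Use Lemma \ref{lem:mixed} to choose a mixed
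set $X_i\subset B_W(c_i,r_i)\cap R_i$ of size at least $e^{-4qh}m$, and put
$R_{i+1}=R_i\setminus X_i$. The resulting sets satisfy (i).

Call a pair $(u,v)\in\cP$ with $u\in X_i$ \emph{near} if $\delta_W(u,v)<r_i$, and \emph{far}
otherwise. Fix $u\in X_i$. If $(u,v)$ is near then $v\in B_W(u,r_i-1)\cap R_i$, so by the
minimality of $r_i$ there are fewer than $m$ such $v$. By Lemma \ref{lem:NT}(i) they contribute at
most $\sqrt{2hm}$ to the sum.

Now fix $v$, and list the vertices $u$ for which $(u,v)$ is far as $u_1,u_2,\dots$, in
non-decreasing order of distance from $v$. Given $\ell$, let $r=\delta_W(u_\ell,v)$, and let $Z$
be the union of those $X_i$ which meet $\{u_1,\dots,u_\ell\}$. Each such $X_i$ has diameter at
most $2r_i\le2r$ and contains a vertex within distance $r$ of $v$. Hence $Z\subset B_W(v,3r)$.
Since $v$ splits each of these sets, both $Z\cap N(v)$ and $Z\setminus N(v)$ have size at least
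$q|Z|/2\ge q\ell/2$. Lemma \ref{lem:NT}(ii) gives $q\ell/2\le6r$, that is,
$\delta_W(u_\ell,v)\ge q\ell/12$. So the far pairs $(u,v)$ contribute at most
\[
 \sum_{\ell=1}^n\sqrt{\frac{12}{q\ell}}\le7\sqrt{n/q}.
\]
Summing the first estimate over $u$ and the second over $v$ proves (ii).
\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}(i)}

As $\Phi$ is decreasing in $h$, we may assume that $h=\hom(G)$. Let $K=n/h^2$. If $K$ is bounded
by an absolute constant then Corollary \ref{cor:nolog} gives the result, so assume that $K$ is
large. Set
\[
 L=\log K,\qquad k=\Big(\frac{n^2L}h\Big)^{1/3}=hK^{2/3}L^{1/3},\qquad
 q=\frac L{16h},\qquad m=\Big\lceil\frac nL\Big\rceil.
\]
We must show that $f(G)=\Omega(k)$. Note that $1\le k\le hK=n/h$ and $m\le2n/L$. Also
$h\ge\frac12\log_2n\ge L/2$, so $q\le1/8$.

Let $W$ be given by Theorem \ref{thm:general} for this $k$ and $\eta=1/2$. Let $X_1,\dots,X_t$ and
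$\cP$ be given by Lemma \ref{lem:decomp}, and put $A=\bigcup_iX_i$. Since $K$ is large, we have
$|A|\ge n/2-n/L\ge n/4$ and
\begin{equation}\label{eq:large}
 q|X_i|\ge\frac L{16h}\cdot K^{-1/4}\cdot\frac nL=\frac{hK^{3/4}}{16}\ge4k
 \qquad\text{for all }i.
\end{equation}
Take $\vc y=\sum_i\alpha_i\vc 1_{X_i}$, where the $\alpha_i$ are independent and uniform on
$[-0.2,0.2]$.

Consider a pair $\{u,v\}\subset A$, labelled so that $u\in X_i$ and $v\in X_j$ with $i\le j$. If
$(u,v)\notin\cP$ then $v$ does not split $X_i$. As $X_i$ is mixed, \eqref{eq:large} then gives
\[
 |d^{X_i}(u)-d^{X_i}(v)|\ge q|X_i|/2-1\ge k.
\]
This difference is the coefficient of $\alpha_i$ in $(\vc u-\vc v)\cdot\vc y$, and so
$Q((\vc u-\vc v)\cdot\vc y)\le5/k$. These pairs contribute at most $5n^2/k$ to the sum in Theorem
\ref{thm:general}.

For the remaining pairs we use $\rho$. By Lemma \ref{lem:NT}(i) and Lemma \ref{lem:decomp}(ii),
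\[
 \sum_{(u,v)\in\cP}\rho(u,v)\le2hn+\sqrt{\frac{2k}n}\cdot n\Big(\sqrt{2hm}+7\sqrt{n/q}\Big)
 =O\bigg(hn+n\sqrt{\frac{kh}L}\bigg)=O\bigg(\frac{n^2}k\bigg),
\]
where the last step uses $h\le n/k$ and $h/L=n^2/k^3$. Theorem \ref{thm:general} now gives
$1/f(G)=O(1/k)$, as required.\qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

For a graph $H$ on $[m]$ and a positive integer $b$, let $H^{(b)}$ be the graph obtained by
replacing each vertex $i$ with a clique $V_i$ of size $b$, and each edge with a complete bipartite
graph. The next lemma adapts the discrepancy argument used for $b=1$ in \cite{BS,LP1}.

\begin{lem}\label{lem:blowup}
Let $H\sim G(m,p)$ and $N=mb$. With probability at least $1-2(4e^{-3})^m$,
\[
 f\big(H^{(b)}\big)=O\big((N^2p)^{1/3}+N^{1/2}+b\big).
\]
\end{lem}

\begin{proof}
Let $M$ be the adjacency matrix of $H$ minus its expectation. For $I,J\subset[m]$, the variable
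$\vc 1_I\cdot M\vc 1_J$ is a sum of independent terms of mean zero and absolute value at most $2$,
one for each pair of vertices. Its variance is at most $2p|I|m$. The number
$t=4m(\sqrt{p|I|}+1)$ satisfies $t^2\ge16m^2p|I|+4mt\ge3m(4p|I|m+4t/3)$. By Theorem \ref{thm:bern}
and a union bound, with the stated probability we have
\begin{equation}\label{eq:disc}
 |\vc 1_I\cdot M\vc 1_J|\le4m\big(\sqrt{p|I|}+1\big)\qquad\text{for all }I,J\subset[m].
\end{equation}

Assume \eqref{eq:disc}. Let $S$ be a set of vertices of $H^{(b)}$ and let $x_i=|S\cap V_i|$. Each
$v\in S\cap V_i$ has
\[
 d^S(v)=p|S|+(M\vc x)_i+(1-p)x_i-1,
\]
and $|(1-p)x_i-1|\le b$. Suppose that $S$ induces at least $4\ell+2b$ distinct degrees, where $\ell$
is a positive integer. At least $2\ell$ of these degrees differ from $p|S|$ by at least $\ell+b$,
and some $\ell$ of them lie on the same side of $p|S|$. They come from distinct cliques $V_i$, so
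there is $I\subset[m]$ with $|I|=\ell$ and $|\vc 1_I\cdot M\vc x|\ge\ell^2$. As $\vc x/b$ is a convex
combination of vectors $\vc 1_J$, \eqref{eq:disc} gives $\ell^2\le4N(\sqrt{p\ell}+1)$. Thus
$\ell=O((N^2p)^{1/3}+N^{1/2})$.
\end{proof}

We now construct the required graphs. We may assume that $n$ is large, since for bounded $n$ any
graph with $\hom(G)\le2\log_2n$ will do.

\medskip\noindent\textbf{Case 1:} $h\ge n^{1/2}$.

Take a complete multipartite graph with $\lceil n/h\rceil\le h$ parts, each of size at most $h$.
Then $\hom(G)\le h$. Vertices in the same part have the same degree in any induced subgraph, so
$f(G)\le\lceil n/h\rceil\le2n/h$.

\medskip\noindent\textbf{Case 2:} $2\log_2n\le h\le n^{1/3}$.

Take $G\sim G(n,p)$ with $p=\min(1/2,\,2h^{-1}\log n)$, so that $(1-p)^{h/2}\le1/n$. As $p\le1-p$,
the expected number of homogeneous sets of size $h+1$ is at most
\[
 2\binom n{h+1}(1-p)^{h(h+1)/2}\le\frac2{(h+1)!}=o(1).
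\]
Since $\log n\le3\log(n/h^2)$, Lemma \ref{lem:blowup} with $b=1$ shows that whp
$f(G)=O(\Phi(n,h))$ as well.

\medskip\noindent\textbf{Case 3:} $n^{1/3}<h<n^{1/2}$.

Let $K=n/h^2$, $b=\lfloor h/10\rfloor$, $m=\lceil n/b\rceil$ and $p=10h^{-1}\log(eK)$, and take
$H\sim G(m,p)$. Note that $n^{1/2}\le m\le12hK\le n$ and $p\le n^{-1/4}$. The expected number of
independent sets of size $h+1$ in $H$ is at most
\[
 \Big(\frac{em}h\cdot e^{-ph/2}\Big)^{h+1}\le\big(12(eK)^{-4}\big)^{h+1}=o(1).
\]
The expected number of cliques of size $11$ is at most $(mp^5)^{11}=o(1)$. So whp every independent
set in $H^{(b)}$ has size at most $h$, and every clique has size at most $10b\le h$. Moreover
$n\le mb\le2n$ and $b\le n^{1/2}\le\Phi(n,h)$, so Lemma \ref{lem:blowup} gives
$f(H^{(b)})=O(\Phi(n,h))$ whp. Any $n$-vertex induced subgraph of $H^{(b)}$ is then as required.\qed

\section{Asymptotics for large homogeneous sets}\label{sec:asymp}

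The proof of Theorem \ref{thm:asymp} has the same outline as the arguments for very large
homogeneous sets in \cite{NT,JKLY}. We approximate $G$ by a blow-up, separate similar vertices
using private neighbours, and separate dissimilar vertices using subsets of random size. Theorem
\ref{thm:general} makes the approximation accurate enough to reach $h=Cn^{1/2}$.

\subsection{Approximation by a blow-up}

\begin{lem}\label{lem:blocks}
For every $\eps\in(0,1/10)$ there is $D\ge1$ such that the following holds. Let $G$ be a graph on
$n=\kappa h$ vertices, where $f(G)\le\kappa$ and $h\ge D\kappa$. Then there are disjoint sets
$V_1,\dots,V_t\subset V$ and a symmetric matrix $\sigma\in\{0,1\}^{t\times t}$ such that:
\begin{itemize}
\item[(i)] the $V_i$ have a common size $b\in[h/D,\eps h]$ and cover at least $(1-4\eps)n$ vertices;
\item[(ii)] the graph $F$ on $\bigcup_iV_i$, in which distinct $u\in V_i$ and $v\in V_j$ are adjacent
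when $\vc u_v\ne\sigma_{ij}$, has maximum degree at most $D\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
We take $D$ large in terms of $\eps$. Note that $\kappa\ge1$, so $h\ge D$. Let $r=4C_0\kappa$ and
$k=r/\eps\le n$, and let $W$ be given by Theorem \ref{thm:general} with $\eta=\eps$. As
$k/(\eps n)=4C_0/(\eps^2h)\le1/r$, the AM--GM inequality gives
$\rho(u,v)\le2/(1+\delta_W(u,v))+1/r$. So every $A\subset W$ with $|A|\ge\eps n$ satisfies
\[
 \frac4r\le\frac1{C_0f(G)}\le\frac1r+\frac1r+\frac1{|A|^2}\sum_{(u,v)\in A^2}\frac1{1+\delta_W(u,v)}.
\]
Pairs at distance more than $r$ contribute at most $1/r$ to the last term. Hence at least $|A|^2/r$
ordered pairs are at distance at most $r$, and some ball of radius $r$ contains at least $\eps n/r$
vertices of $A$. Applying this repeatedly, we find disjoint sets $Y_1,Y_2,\ldots\subset W$, each of
size at least $\eps n/r$ and diameter at most $2r$, whose union $Y$ has size at least $(1-2\eps)n$.

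Write $a(u,v)=\vc u_v$. Let $\tau_{ij}=\tau_{ji}$ be the more common value of $a$ on $Y_i\times Y_j$,
taking $0$ in case of a tie. Call $(u,v)\in Y_i\times Y_j$ \emph{exceptional} if
$a(u,v)\ne\tau_{ij}$. Choose $(u,v)$ uniformly from $Y^2$, and then choose $u'$ and $v'$ independently
and uniformly from the parts containing $u$ and $v$. The vertex $v$ is uniform on $Y$ and independent
of $(u,u')$, so $\bP(a(u,v)\ne a(u',v))\le2r/|Y|$. Likewise $\bP(a(u',v)\ne a(u',v'))\le2r/|Y|$. Given
that $(u,v)$ is exceptional, we have $a(u,v)\ne a(u',v')$ with probability at least $1/2$. It follows
that there are at most $8r|Y|\le8rn$ exceptional pairs.

Delete each vertex $u$ which lies in more than $8r/\eps$ exceptional pairs $(u,v)$. This removes at
most $\eps n$ vertices. Cut what remains of each $Y_i$ into sets of size
$b=\lfloor\eps^2n/r\rfloor=\lfloor\eps^2h/(4C_0)\rfloor$, discarding fewer than $b\le\eps|Y_i|$
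vertices. These sets, with the matrix $\sigma$ inherited from $\tau$, satisfy (i) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:asymp}}

It suffices to prove that $f(G)\ge(1-9\eps)\kappa$, where $\kappa=n/h$ and $\eps=1/\ell$ for an integer
$\ell>10$. Let $D$ be given by Lemma \ref{lem:blocks}, and take $C$ large in terms of $\eps$ and $D$.
The hypothesis gives $h\ge C^2\kappa$, and we may assume that $f(G)\le\kappa$. Let $V_1,\dots,V_t$, $b$,
$\sigma$ and $F$ be as in the lemma. We call the $V_i$ \emph{blocks}, and note that
$t\le n/b\le D\kappa$.

\medskip\noindent\textbf{Step 1: choosing vertices with private neighbours.}

Given a list $\cU$ of vertices of $F$, call a vertex of $F$ \emph{$\cU$-clean} if it is neither an
entry of $\cU$ nor an $F$-neighbour of an entry. Let $R(\cU)$ be the set of $\cU$-clean vertices whose
block contains at least $b/2$ such vertices. Write $\cU-u$ for the list with the single entry $u$
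removed, so that $R(\cU)\subset R(\cU-u)$.

Form $\cU$ by drawing $\ell$ independent uniform vertices from each block. Among the entries from $V_i$,
choose $u_i$ so that
\[
 P_i:=N_F(u_i)\cap R(\cU-u_i)
\]
is as large as possible. Call $v\in V_i$ \emph{heavy} if $|N_F(v)\cap R(\cU)|>|P_i|$.

We count heavy vertices by a symmetry argument familiar from random sampling (see e.g.\
\cite{Clarkson}). Append a further uniform vertex $v\in V_i$ to $\cU$, obtaining $\cU^+$. Give each of
the $\ell+1$ entries $u$ from $V_i$ the score $|N_F(u)\cap R(\cU^+-u)|$. These scores are exchangeable,
and the original $\ell$ entries have score at most $|P_i|$. If $v$ is heavy then its score is the unique
largest, which has probability at most $1/(\ell+1)$. We may therefore fix $\cU$ so that at most $\eps n$
vertices are heavy. From now on, clean means $\cU$-clean.

At most $\ell t(D\kappa+1)\le2\ell D^2n/C^2\le\eps n$ vertices of $F$ are not clean. Hence $R(\cU)$ omits
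at most $2\eps n$ vertices of $F$, and the set $R^*$ of non-heavy vertices in $R(\cU)$ satisfies
\[
 |R^*|\ge(1-7\eps)n.
\]
Let $I$ be the set of $i$ for which $V_i$ contains at least $b/4$ clean vertices, and let
$U=\{u_i:i\in I\}$. Removing one entry of $\cU$ creates at most $D\kappa+1\le b/4$ new clean vertices.
So $R^*$ and all the sets $P_i$ lie in $\bigcup_{j\in I}V_j$. A vertex of $P_i$ is not clean, does not lie
in $U$, and is $F$-adjacent to $u_i$ but to no other $u_j$. In particular the $P_i$ are disjoint.

We consider sets of the form $S=U\cup\bigcup_{i\in I}(P_i'\cup Z_i)$, where $P_i'\subset P_i$ and $Z_i$ is
a set of clean vertices in $V_i$. For $i\in I$, the $F$-neighbours of $u_i$ in $S\setminus U$ are exactly
the vertices of $P_i'$. Therefore
\begin{equation}\label{eq:degree}
 d^S(u_i)=e_i+\sum_{j\in I}\sigma_{ij}\,|(S\setminus U)\cap V_j|,\quad\text{where}\quad
 e_i:=d^U(u_i)+\sum_{j\in I}(1-2\sigma_{ij})|P_i'\cap V_j|.
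\end{equation}
The number $e_i$ depends only on the choice of $P_i'$. Each vertex of $P_i'$ contributes $1$ or $-1$ to it,
so it can take $|P_i|+1$ different values.

\medskip\noindent\textbf{Step 2: separating vertices of the same type.}

Say that $i,i'\in I$ have the same \emph{type} if $\sigma_{ij}=\sigma_{i'j}$ for all $j\in I$. Let
$T\subset I$ be a type class. As $\sigma$ is symmetric, it is constant on $T\times T$. So every independent
set of $F$ inside $\bigcup_{i\in T}V_i$ is homogeneous in $G$.

Go through the indices $i\in T$ in any order. If $P_i'$ can be chosen so that $e_i$ differs from $e_{i'}$
for all previously accepted $i'\in T$, make such a choice and \emph{accept} $i$. Otherwise \emph{reject}
$i$ and set $P_i'=\emptyset$. Let $k_T\ge1$ be the number of accepted indices in $T$. By \eqref{eq:degree},
the corresponding vertices have distinct degrees in $G[S]$, however the sets $Z_j$ are chosen.

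Every rejected $i\in T$ has $|P_i|\le k_T-1$. Since no vertex of $R^*$ is heavy, the vertices of $R^*$ in
the rejected blocks of $T$ induce a subgraph of $F$ with maximum degree at most $k_T-1$. By Theorem
\ref{thm:CW} there are at most $k_Th$ of them. The accepted blocks of $T$ contain $k_Tb\le\eps k_Th$
vertices. Summing over all types gives
\[
 \sum_Tk_T\ge\frac{|R^*|}{(1+\eps)h}\ge(1-8\eps)\kappa.
\]

\noindent\textbf{Step 3: separating vertices of different types.}

Choose the sizes $|Z_j|$, for $j\in I$, independently and uniformly from $\{0,1,\dots,\lceil b/4\rceil\}$.
If $i$ and $i'$ have different types then $\sigma_{ij}\ne\sigma_{i'j}$ for some $j\in I$. By
\eqref{eq:degree}, once the other sizes are fixed, at most one value of $|Z_j|$ gives
$d^S(u_i)=d^S(u_{i'})$. So the expected number of pairs of accepted indices with equal degrees is at most
\[
 \binom t2\cdot\frac4b\le\frac{2D^3\kappa^2}h\le\frac{2D^3}{C^2}\,\kappa\le\eps\kappa.
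\]
Fix $S$ with at most $\eps\kappa$ such pairs. Then $G[S]$ has at least
$\sum_Tk_T-\eps\kappa\ge(1-9\eps)\kappa$ distinct degrees.\qed

\end{document}
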